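\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ren}{\mathbb R^N}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\textbf{Symmetrization for Nonlinear Fractional Diffusion:\\ Rigidity and the Optimal Time Delay}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every continuous increasing nonlinearity $A$, when the solutions of $\partial_tu+(-\Delta)^{\sigma/2}A(u)=f$ in $\ren$, $0<\sigma<2$, obey a comparison of concentrations with the symmetrized problem. The classical comparison holds only for linear $A$. In particular, the theorem stated by V\'azquez and Volzone for concave $A$ is false in the nonlinear case. Comparison is restored if the symmetrized diffusion is slowed down by a factor $\theta$. We find the optimal $\theta$ and show that it is positive exactly when $A'$ is a Muckenhoupt $\mathsf A_1$ weight. For $A(u)=u^m$, $m<1$, $N\le2$, it equals $m\big(\frac{N+\sigma}{mN+\sigma}\big)^{1+\sigma/N}$. Comparison with the Barenblatt solution needs no delay when $(N-\sigma)_+/N<m<1$. For $m>1$ no delay suffices, but a delay combined with an arbitrarily small dilation does.
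\end{abstract}

\section{Introduction}

Schwarz symmetrization estimates the solution of a partial differential equation by the solution of a radial problem. For elliptic equations the estimate can be pointwise, as in Talenti's theorem \cite{Ta}. For parabolic equations it takes the form of a comparison of mass concentrations, $u\prec v$, which goes back to Bandle \cite{Ba}.

\medskip
\noindent{\sc The local filtration equation.} V\'azquez \cite{V82} proved the comparison of concentrations for $\partial_tu=\Delta A(u)$ by implicit time discretization. No condition on $A$ beyond monotonicity is needed. The same is true on model manifolds that support the P\'olya--Szeg\H o inequality \cite{MV}.

\medskip
\noindent{\sc Nonlocal operators.} Let $L=(-\Delta)^{\sigma/2}$, $0<\sigma<2$. Linear problems are well understood, both through the extension method \cite{DV,VV1,SVV} and through the Riesz rearrangement inequality \cite{FV,FPV,Ga}. Our subject is the nonlinear problem
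\begin{equation}\label{P}
\partial_tu+LA(u)=f\quad\text{in }\ren\times(0,\infty),\qquad u(0)=u_0,
\end{equation}
with nonnegative integrable data. Throughout, $A:[0,\infty)\to[0,\infty)$ is continuous and strictly increasing, with $A(0)=0$.

The reference result is due to V\'azquez and Volzone \cite[Theorems 5.3 and 5.4]{VV1}. It asserts that, for concave $A$, the solution is less concentrated than the one with data $u_0^\#$, $f^\#$. It is the basis of the optimal decay estimates of \cite{VV2}, and it has recently been adapted to very fast diffusion in \cite[Proposition 3.5]{BPQ}. The paper \cite{VV1} also gives a counterexample for $A(u)=u^m$, $m>1$. It asks what happens when $A$ is neither concave nor convex, and whether some other comparison is available for $m>1$.

We shall see that the assertion for concave $A$ fails unless $A$ is linear. The mechanism is the following. If $u_0$ oscillates rapidly in some region, the solution behaves as if it had started from the local average of $u_0$. For concave $A$, averaging raises the mean of $A(u)$. A nonlocal operator transmits this gain at once to the peak of the solution, which then decays more slowly than the peak of the radial solution. We therefore compare \eqref{P} with the slower problem
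\begin{equation}\label{Ps}
\partial_tv+\theta LA(v)=\tilde f,\qquad v(0)=v_0,
\end{equation}
where $\theta>0$ and the data are rearranged. Without sources, $\theta$ is just a rescaling of time.

\medskip
\noindent{\sc Organization of the paper and main results.} Section \ref{s2} fixes the notation and computes the kernel that governs the flux of mass out of a ball.

\noindent$\bullet$ In Section \ref{s3} we define a number $\Theta(A)\in[0,1]$ by a one-dimensional variational formula. We prove that $\Theta(A)=1$ if and only if $A$ is linear, and that $\Theta(A)>0$ if and only if $A'$ is an $\mathsf A_1$ weight. For concave $A$ and $N\le2$ we identify $\Theta(A)$ with a reverse H\"older constant of $A'$. In particular,
\[
\Theta(u^m)=m\Big(\frac{N+\sigma}{mN+\sigma}\Big)^{1+\sigma/N}\qquad(0<m\le1,\ N=1,2).
\]

\noindent$\bullet$ Section \ref{s4} contains the elliptic comparison results, and Section \ref{s5} their parabolic consequences. The main one is Theorem \ref{main}: \emph{comparison between \eqref{P} and \eqref{Ps} holds for all data if and only if $\theta\le\Theta(A)$.} This covers every $A$, $N$ and $\sigma$.

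\noindent$\bullet$ Two further results are proved there. Theorem \ref{baren} shows that the Barenblatt solution is the worst case, without delay, for $(N-\sigma)_+/N<m<1$. This gives a valid proof of the optimal $L^1$--$L^p$ estimates stated in \cite{VV2}. Theorem \ref{convex} provides a comparison for all $m>1$: for each $\lambda>1$ there is $\theta>0$ such that $\int\Psi(u(t))\le\lambda\int\Psi(v(t))$ for all convex $\Psi\ge0$ with $\Psi(0)=0$. The value $\lambda=1$ is impossible.

\noindent$\bullet$ The counterexamples are built in Section \ref{s6}. For $m<1$ the initial datum can be a characteristic function, and even the comparison of $L^\infty$ norms fails. Section \ref{s7} locates the gap in \cite{VV1} and lists what remains open.

\section{Preliminaries on symmetrization}\label{s2}

We write $\gamma=\sigma/N$, and $B^s$ for the ball of volume $s$ centered at the origin. The kernel of $L$ is $K(x)=c_{N,\sigma}|x|^{-N-\sigma}$. We set $X=\{u\in L^1\cap L^\infty(\ren):u\ge0\}$. For an interval $I=[a,b]$, $\av{\cdot}_I$ is the Lebesgue average over $I$, and $A[I]=A(b)-A(a)$.

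\subsection{Mass concentration}

For $0\le u\in L^1$, let $\mu_u(k)=|\{u>k\}|$. Let $u^*$ be the right-continuous decreasing rearrangement of $u$, and $u^\#$ its Schwarz rearrangement. We call $u$ \emph{rearranged} if $u=u^\#$. Put
\[
M_u(s)=\int_0^su^*=\int_0^\infty\min\{s,\mu_u(k)\}\,dk,\qquad d(u,v)=\sup_{s\ge0}\,(M_u(s)-M_v(s)).
\]
The function $d\ge0$ is continuous on $L^1\times L^1$, and $u\prec v$ means $d(u,v)=0$. Equivalently, $\int\Psi(u)\le\int\Psi(v)$ for all convex $\Psi\ge0$ with $\Psi(0)=0$. We have $M_{u+w}\le M_u+M_w$, with equality for rearranged functions. Also,
\begin{equation}\label{legendre}
\int_k^\infty\mu_u(j)\,dj=\sup_{s\ge0}\,(M_u(s)-ks),
\end{equation}
and the supremum is attained at $s$ whenever $u^*(s)\le k\le u^*(s-)$.

\subsection{The flux through a sphere}

For $u\in X$ and $s>0$ define
\[
F_u(s)=\int_{B^s}\int_{\ren\setminus B^s}\big(A(u^\#(x))-A(u^\#(y))\big)K(x-y)\,dy\,dx\in[0,\infty].
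\]
The layer cake formula and scaling give
\begin{equation}\label{flux}
F_u(s)=s^{1-\gamma}\int_0^\infty g\Big(\frac{\mu_u(k)}s\Big)\,dA(k),\qquad
g(\tau)=\int_{B^{\min\{1,\tau\}}}\int_{\ren\setminus B^{\max\{1,\tau\}}}K(x-y)\,dy\,dx .
\end{equation}
By monotone convergence, $g$ is continuous with values in $[0,\infty]$. It is finite for $\tau\ne1$. Define $c_0$ by $\int_{\ren\setminus B^\tau}K=c_0\tau^{-\gamma}$, and put
\[
\beta=\sigma\quad\text{if }N=1,\qquad\beta=\sigma/2\quad\text{if }N\ge2 .
\]
Thus $\beta=\gamma$ for $N\le2$.

\begin{lemma}\label{kernel}
{\rm(a)} On $[0,1)$, $g$ is convex, $g'>0$, and $g(\tau)\sim c_0\tau$ as $\tau\to0$.

\noindent{\rm(b)} On $(1,\infty)$, $g$ is convex, $g'<0$, and $\tau^{1+\gamma}|g'(\tau)|$ is nonincreasing. Moreover $\tau^\gamma g(\tau)$ decreases to $c_0$ as $\tau\to\infty$.

\noindent{\rm(c)} The function $g^{-1/\beta}$ is concave on $(1,\infty)$.
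\end{lemma}

\begin{proof}
Let $a=\sigma/2$, $b=(N+\sigma)/2$, $c=N/2+1$. We have $\Delta^n|y|^{-2b}=4^n(b)_n(a+1)_n|y|^{-2b-2n}$. By Pizzetti's formula, the mean of $|x-y|^{-2b}$ over $|x|<r<|y|$ is
\[
\sum_{n\ge0}\frac{(b)_n(a+1)_n}{n!\,(c)_n}\,r^{2n}|y|^{-2b-2n}.
\]
Integrate in $y$, and use the symmetry $g(\tau)=\tau^{1-\gamma}g(1/\tau)$. With $a_n=\frac{(a)_n(b)_n}{n!(c)_n}$ we obtain
\[
g(\tau)=c_0\sum_{n\ge0}a_n\tau^{-\gamma-2n/N}\quad(\tau>1),\qquad g(\tau)=c_0\sum_{n\ge0}a_n\tau^{1+2n/N}\quad(\tau<1).
\]
This proves (a) and (b). For $\tau>1$, Euler's integral for the hypergeometric series gives
\[
g(\tau)=C\int_0^1t^{b-1}(1-t)^{-\sigma/2}\,(\tau^{2/N}-t)^{-\sigma/2}\,dt .
\]
For $N=1$ we use instead $g(\tau)=C\int_{-1}^1(\tau-t)^{-\sigma}dt$, which is immediate from \eqref{flux}. In both cases $g$ is a positive superposition of powers $-\beta$ of positive concave functions of $\tau$. The reverse Minkowski inequality gives (c).
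\end{proof}

\section{The critical constant}\label{s3}

\begin{definition}\label{defT}
We set
\[
\Theta(A)=\inf\ \frac{\int_Ig(\nu(k))\,dA(k)}{g(\av\nu_I)\,A[I]} .
\]
The infimum is over all compact intervals $I\subset[0,\infty)$ of positive length, and all nonincreasing step functions $\nu\not\equiv0$ on $I$ whose values lie either all in $[0,1)$ or all in $(1,\infty)$.
\end{definition}

The inequality
\begin{equation}\label{Tineq}
\int_Ig(\nu)\,dA\ge\Theta(A)\,g(\av\nu_I)\,A[I]
\end{equation}
extends to all bounded nonincreasing $\nu$ with values in $[0,1]$ or in $[1,\infty)$. It suffices to approximate $\nu$ from below in the first case and from above in the second. Replacing $\nu$ by $R\nu$ and letting $R\to\infty$, we also get
\begin{equation}\label{Thom}
\int_I\nu^{-\gamma}\,dA\ge\Theta(A)\,\av\nu_I^{-\gamma}A[I]
\end{equation}
for every positive nonincreasing step function $\nu$.

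Recall that a weight $w$ belongs to Muckenhoupt's class $\mathsf A_1$ on the half-line \cite{Mu} if
\[
[w]:=\sup_{I\subset[0,\infty)}\frac{\av w_I}{\operatorname{ess\,inf}_Iw}<\infty .
\]
For $q>0$ we put
\[
R_q(w)=\inf_I\frac{\av{w^{1/(1+q)}}_I^{1+q}}{\av w_I},\qquad\theta_m(q)=m\Big(\frac{1+q}{m+q}\Big)^{1+q}.
\]

\begin{theorem}\label{values}
{\rm(i)} $\Theta(A)\le1$, with equality if and only if $A$ is linear.

\noindent{\rm(ii)} $\Theta(A)>0$ if and only if $A$ is locally absolutely continuous and $A'\in\mathsf A_1$. In that case $\Theta(A)\ge1/[A']$.

\noindent{\rm(iii)} If $A$ is concave, then $R_\beta(A')\le\Theta(A)\le R_\gamma(A')$. The three numbers coincide if $N\le2$.

\noindent{\rm(iv)} Let $A(u)=u^m$. If $m>1$, then $\Theta(A)=0$. If $m<1$, then $\Theta(A)\ge m$ and
\[
\theta_m(\beta)\le\Theta(A)\le\theta_m(\gamma)<1 .
\]
\end{theorem}

\begin{proof}
Write $\Theta=\Theta(A)$.

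(ii) If $A'\in\mathsf A_1$, Jensen's inequality gives
\[
\int_Ig(\nu)A'\,dk\ge|I|\,g(\av\nu_I)\operatorname*{ess\,inf}_IA'\ge[A']^{-1}g(\av\nu_I)A[I].
\]
Conversely, suppose $\Theta>0$. Split $I$ into a left part $I'$ and a right part $I''$. Taking $\nu=\tau\chi_{I'}$ and letting $\tau\to0$, we find
\begin{equation}\label{right}
A[I']/|I'|\ge\Theta\,A[I]/|I| .
\end{equation}
Next let $|I'|=\ve|I|$, and take $\nu=1/\ve$ on $I'$ and $\nu=1$ on $I''$ in \eqref{Thom}. Since $\av\nu_I\le2$, we obtain $\Theta2^{-\gamma}A[I]\le\ve^\gamma A[I']+A[I'']$. Fixing $\ve$ small, we get
\begin{equation}\label{left}
A[I]\le C A[I'']\qquad\text{whenever }|I'|=\ve|I| .
\end{equation}
Let $A$ be differentiable at $j>0$. By \eqref{right}, $A(j+l)-A(j)\le\Theta^{-1}lA'(j)$ for all $l>0$. Then \eqref{left}, with $I'=[j-l,j]$, gives $A(j)-A(j-l)\le ClA'(j)$ for $0<l\le j$. Hence $A[I]\le C|I|A'(j)$ for every $I$ and a.e.\ $j\in I$. Integration in $j$ yields $A[I]\le C\int_IA'$, so $A$ is locally absolutely continuous. The preceding bound then says that $A'\in\mathsf A_1$.

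(i) A constant $\nu$ shows that $\Theta\le1$, and (ii) gives equality for linear $A$. Suppose $\Theta=1$. Let $I',I''$ be the two halves of $I$, and take $\nu=\tau+\ve(\chi_{I'}-\chi_{I''})$. Letting $\ve\downarrow0$ gives $g'(\tau)(A[I']-A[I''])\ge0$. Since $g'(1/2)>0>g'(2)$, we have $A[I']=A[I'']$ for all $I$. So $A$ is linear.

(iii) The function $w=A'$ is positive and nonincreasing. Letting $\nu$ tend to $w^{1/(1+\gamma)}$ in \eqref{Thom} gives the upper bound.

For the lower bound, suppose first that $\nu$ has values in $[0,1]$. Then $g(\nu)$ and $w$ are both nonincreasing, and the inequalities of Chebyshev and Jensen give
\begin{equation}\label{cheb}
\av{g(\nu)w}_I\ge g(\av\nu_I)\av w_I .
\end{equation}
This suffices, because $R_\beta(w)\le1$. Now suppose that $\nu>1$. Let $\ell$ be the tangent line at $\av\nu_I$ to the concave function $(g/g(\av\nu_I))^{-1/\beta}$. Then $\ell>0$ and $g\ge g(\av\nu_I)\ell^{-\beta}$ on $(1,\infty)$, and $\av{\ell(\nu)}_I=1$. By H\"older's inequality,
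\[
\av{w^{1/(1+\beta)}}_I^{1+\beta}\le\av{w\,\ell(\nu)^{-\beta}}_I\,\av{\ell(\nu)}_I^\beta\le\frac{\av{g(\nu)w}_I}{g(\av\nu_I)} .
\]
Dividing by $\av w_I$ gives the lower bound.

(iv) The weight $k^{m-1}$ is not in $\mathsf A_1$ for $m>1$, and $[k^{m-1}]=1/m$ for $m<1$. It remains to check that $R_q(k^{m-1})=\theta_m(q)$ for $m<1$. By scaling we may take $I=[\ve,1]$. The quotient equals $\theta_m(q)$ for $\ve=0$, and this is less than $1$ by Jensen's inequality. Let $h_\ve(x)$ be the multiple of $(\ve+(1-\ve)x)^{(m-1)/(1+q)}$ with integral $1$ on $(0,1)$. The quotient for $[\ve,1]$ is $1/\int_0^1h_\ve^{1+q}$. Both $h_\ve$ and $h_0$ decrease, and $h_\ve/h_0$ increases. Hence $\int_0^xh_\ve\le\int_0^xh_0$ for all $x$, and so $\int h_\ve^{1+q}\le\int h_0^{1+q}$.
\end{proof}

For example, $\Theta(\sqrt u)=8/9$ when $N=\sigma=1$. The function $2u+\sin u$, which is neither concave nor convex, has $\Theta\ge1/3$. The concave function $\log(1+u)$ has $\Theta=0$.

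The next lemma passes from averages over intervals to general majorization. The description of extreme points in its proof is a finite-dimensional case of that in \cite{KMS}.

\begin{lemma}\label{pool}
Let $\psi:D\to[0,\infty]$ be continuous, convex and nondecreasing on an interval $D$. Let $\omega$ be a finite measure without atoms on $[a,b]$, and let $\theta>0$. Let $\mu,\nu:[a,b]\to D$ be nonincreasing, with $\int_a^j\mu\le\int_a^j\nu$ for all $j$. If
\[
\int_I\psi(\nu)\,d\omega\ge\theta\,\psi(\av\nu_I)\,\omega(I)
\]
for every interval $I\subset[a,b]$, then $\int_a^b\psi(\nu)\,d\omega\ge\theta\int_a^b\psi(\mu)\,d\omega$.
\end{lemma}

\begin{proof}
Approximating from below, we may assume that $\mu$ is a step function. Put $Z(j)=\int_a^j\nu$. We may also assume that $\int_a^b\mu=Z(b)$, after replacing $\mu$ by $\max\{\mu,c\}$ for a suitable $c\in D$. The new primitive agrees with the old one up to some point and is affine afterwards, so it stays below the concave function $Z$.

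Fix a partition adapted to $\mu$. Let $\mathcal P$ be the set of concave functions $Y\le Z$ that are affine on each cell and agree with $Z$ at $a$ and $b$. The slopes of such a $Y$ lie between the averages of $\nu$ on the last and the first cell. Thus $\mathcal P$ is a compact convex set of finite dimension, and it contains the primitive of $\mu$. The functional $\int\psi(Y')\,d\omega$ is convex, so it suffices to bound it at the extreme points of $\mathcal P$.

An extreme point $Y$ touches $Z$ at each of its corners. Otherwise, take the hat function with peak at such a corner and feet at the neighboring corners or endpoints. Adding small multiples of it, of either sign, preserves concavity. It also preserves $Y\le Z$ at the corners, hence everywhere, which contradicts extremality. Therefore $Y'=\av\nu_I$ on each maximal interval $I$ where $Y$ is affine. Summing the hypothesis over these intervals ends the proof.
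\end{proof}

\section{Elliptic problems with lower order term}\label{s4}

\subsection{The resolvent}

For $h>0$ and $\rho\in X$ we consider distributional solutions $u\in X$ of
\begin{equation}\label{E}
u+hLA(u)=\rho\qquad\text{in }\ren .
\end{equation}
Let $P_r=e^{-rL}$. Its kernel $p_r$ is rearranged. It satisfies $p_r/r\le CK$, and $p_r/r\to K$ pointwise as $r\to0$, see \cite{BG}.

Let $W\in L^\infty$ with $LW\in L^1\cap L^\infty$. By density we may use test functions in $W^{2,1}$, such as $p_r(x-\cdot)$. This gives
\begin{equation}\label{semi}
W-P_rW=\int_0^rP_\tau LW\,d\tau,\qquad\text{hence}\qquad\frac{W-P_rW}r\to LW\ \text{ in }L^1 .
\end{equation}
Suppose that $E=\{W>\ve\}$ has finite measure. From $P_rW\le\ve+P_r(W-\ve)_+$ we get $\int_EP_rW\le\int_EW$, and therefore
\begin{equation}\label{kato}
\int_ELW\ge0 .
\end{equation}
Apply this to $W=A(u)-A(\hat u)$, where $\hat u$ solves \eqref{E} with datum $\hat\rho$, and let $\ve\downarrow0$. We obtain
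\begin{equation}\label{contr}
\|(u-\hat u)_+\|_1\le\|(\rho-\hat\rho)_+\|_1 .
\end{equation}
So solutions are unique and ordered like their data.

For smooth $A$ with $A'>0$, a solution exists and satisfies $\|u\|_p\le\|\rho\|_p$ for $p=1,\infty$, see \cite{PQRV} and \cite[Section 3.1]{VV1}. Existence for general $A$ follows by locally uniform approximation of $A$, since \eqref{contr} applied to translates gives compactness in $L^1_{loc}$. The same compactness and the $L^1$ bound show that $u\to\rho$ in $L^1$ as $h\to0$. We write $u=J_h\rho$, and extend $J_h$ by continuity to all nonnegative $\rho\in L^1$.

The use of the Riesz inequality in the next lemma follows the approach of \cite{FV}.

\begin{lemma}\label{fluxlemma}
If $\rho\in X$ and $u=J_h\rho$, then
\[
M_u(s)+hF_u(s)\le M_\rho(s)\qquad\text{for all }s>0 .
\]
If $\rho$ is rearranged, then $u$ is rearranged and equality holds.
\end{lemma}

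\begin{proof}
Let $w=A(u)$. Choose $E$ with $|E|=s$ and $\int_Eu=M_u(s)$. Then $\int_Ew=\int_{B^s}w^\#$. By the Riesz rearrangement inequality \cite[Theorem 3.7]{LL},
\begin{equation}\label{riesz}
\frac1r\int_E(w-P_rw)\ge\int_{B^s}\int_{\ren\setminus B^s}(w^\#(x)-w^\#(y))\frac{p_r(x-y)}r\,dy\,dx .
\end{equation}
Now \eqref{semi} and Fatou's lemma give $F_u(s)\le\int_ELw\le(M_\rho(s)-M_u(s))/h$.

Let $\rho$ be rearranged. Let $H$ be a half-space containing the origin, and $x'$ the reflection of $x$ in $\partial H$. Put $W(x)=w(x')-w(x)$. On functions that are odd under this reflection, $P_r$ acts in $H$ through the kernel $p_r(x-y)-p_r(x-y')$. This kernel is symmetric and nonnegative, with mass at most $1$. So \eqref{kato} holds for $E=H\cap\{W>\ve\}$. Since $\rho(x')\le\rho(x)$ in $H$, we get $\int_E(u(x')-u(x))\,dx\le0$, which forces $|E|=0$. Hence $u(x')\le u(x)$ a.e.\ in every such $H$, and $u$ is rearranged.

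Finally, \eqref{riesz} is now an equality for $E=B^s$. We know that $F_u(s)<\infty$ and $p_r/r\le CK$, so dominated convergence applies.
\end{proof}

\subsection{Comparison with the optimal constant}

We first describe what happens if comparison fails.

\begin{lemma}\label{contact}
Let $\rho,\tilde\rho\in X$ with $\tilde\rho$ rearranged, and let $u=J_h\rho$, $v=J_{\theta h}\tilde\rho$. Suppose that $d(u,v)>d(\rho,\tilde\rho)$. Then there are $s_0>0$, $k\ge0$ and $z\in X$ such that $\nu=\mu_z/s_0$ and $\mu=\mu_v/s_0$ satisfy
\begin{align}
&\nu(j),\mu(j)\le1\quad\text{and}\quad\int_k^j\mu\le\int_k^j\nu&&\text{for }j\ge k,\label{in}\\
&\nu(j),\mu(j)\ge1\quad\text{and}\quad\int_j^k\nu\le\int_j^k\mu&&\text{for }0<j<k,\label{out}\\
&\int_0^\infty g(\nu)\,dA<\theta\int_0^\infty g(\mu)\,dA .&&\label{bad}
\end{align}
\end{lemma}

\begin{proof}
Let $z=A^{-1}((A(u)-\ve)_+)$, with $\ve>0$ so small that $\delta:=d(z,v)>d(\rho,\tilde\rho)$. We have $M_z\le M_u$ and $F_z\le F_u$. Since $|\{z>0\}|<\infty$, the function $M_z-M_v$ is eventually nonincreasing. It therefore attains its maximum $\delta$ at some $s_0>0$. By Lemma \ref{fluxlemma},
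\[
\delta\le d(\rho,\tilde\rho)+h\big(\theta F_v(s_0)-F_z(s_0)\big).
\]
In view of \eqref{flux}, this gives \eqref{bad}.

Put $k=v^*(s_0)$. The one-sided derivatives at the maximum give $z^*(s_0)\le k\le z^*(s_0-)$. This proves the pointwise bounds in \eqref{in} and \eqref{out}. By \eqref{legendre}, $\int_j^\infty(\mu_z-\mu_v)\le\delta$ for all $j\ge0$, with equality at $j=k$. The integral inequalities follow by subtraction.
\end{proof}

\begin{theorem}\label{ell1}
Let $0<\theta\le\Theta(A)$. For nonnegative $\rho,\tilde\rho\in L^1$ with $\tilde\rho$ rearranged,
\[
d(J_h\rho,J_{\theta h}\tilde\rho)\le d(\rho,\tilde\rho).
\]
\end{theorem}

\begin{proof}
By continuity we may take the data in $X$. Suppose the inequality fails, and apply Lemma \ref{contact}. By \eqref{in} and \eqref{Tineq}, Lemma \ref{pool} applies on $[k,b]$ with $\psi=g|_{[0,1]}$ and $\omega=dA$. Letting $b\to\infty$, we get $\int_k^\infty g(\nu)\,dA\ge\theta\int_k^\infty g(\mu)\,dA$.

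For $0<a<k$, we apply the same lemma on $[-k,-a]$. We use the functions $-\nu(-j)$ and $-\mu(-j)$, the reflected measure, and $\psi(\tau)=g(-\tau)$ on $(-\infty,-1]$. Its hypotheses are \eqref{out} and \eqref{Tineq}. Letting $a\to0$, we get $\int_0^kg(\nu)\,dA\ge\theta\int_0^kg(\mu)\,dA$. The sum of the two inequalities contradicts \eqref{bad}.
\end{proof}

\subsection{Comparison without delay for concave powers}

Let $A(u)=u^m$ with $m_c:=(N-\sigma)_+/N<m<1$. Let $\mathcal C$ be the set of rearranged $v\in X$ such that $|x|^{\sigma/(1-m)}v(x)$ is nondecreasing in $|x|$. Since $\sigma/(1-m)>N$, this class contains $(1+|x|)^{-\sigma/(1-m)}$. Its invariance comes from homogeneity, in the spirit of \cite{BC}.

\begin{theorem}\label{ell2}
If $\tilde\rho\in\mathcal C$ and $0\le\rho\in L^1$, then $J_h\tilde\rho\in\mathcal C$ and $d(J_h\rho,J_h\tilde\rho)\le d(\rho,\tilde\rho)$.
\end{theorem}

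\begin{proof}
The scaling $T_\kappa v(x)=\kappa^{\sigma/(1-m)}v(\kappa x)$ commutes with $J_h$. A rearranged $v\in X$ lies in $\mathcal C$ exactly when $v\le T_\kappa v$ for all $\kappa\ge1$. So $v=J_h\tilde\rho\in\mathcal C$ by \eqref{contr}. In terms of level sets, this says that $j^{1-m}\mu_v(j)^\gamma$ is nonincreasing in $j$.

We may assume $\rho\in X$. Suppose the inequality fails, and apply Lemma \ref{contact} with $\theta=1$. By \eqref{cheb} and Lemma \ref{pool}, $\int_k^\infty g(\nu)\,dA\ge\int_k^\infty g(\mu)\,dA$.

For the levels below $k$ we use the convex functions
\[
g_n(\tau)=\int_\tau^\infty\min\{|g'(r)|,nr^{-1-\gamma}\}\,dr,\qquad\tau\ge1,
\]
which increase to $g$. On $(0,k)$ put
\[
\Lambda(j)=mj^{m-1}|g_n'(\mu(j))|=m\cdot\frac1{j^{1-m}\mu^\gamma}\cdot\frac1\mu\cdot\mu^{1+\gamma}|g_n'(\mu)| .
\]
Each factor on the right is nondecreasing in $j$, the last one by Lemma \ref{kernel}(b). Thus $\Lambda$ is nonnegative and nondecreasing, and $\Lambda\le mnk^{m-1}$. Convexity and \eqref{out} give
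\[
\int_0^k\big(g_n(\nu)-g_n(\mu)\big)\,dA\ge\int_0^k\Lambda\,(\mu-\nu)\,dj\ge0 .
\]
Letting $n\to\infty$, we again contradict \eqref{bad}.
\end{proof}

\subsection{Comparison for convex $A$}

For convex $A$, a tall peak of $v$ loses mass quickly through long jumps. We compensate for this with a test function that has a small dip at the origin.

Fix $\lambda>1$. Choose a rearranged $\phi_0\in C_c^\infty(B^1)$, constant near $0$, with $\int\phi_0=1$ and $1<\phi_0(0)<\lambda$. Choose a radial $\psi\in C_c^\infty(\ren)$ with $\int\psi=0$, $|\psi|\le1$ and $\psi(0)=-1$. Then $L\psi(0)<0$. Put
\[
\phi=\phi_0+\eta\,\psi(\cdot/\ve),\qquad\eta=\min\{\phi_0(0)-1,\ \lambda-\phi_0(0)\}.
\]
For small $\ve$, the perturbation is supported where $\phi_0$ is constant, and $L\phi(0)=L\phi_0(0)+\eta\ve^{-\sigma}L\psi(0)<0$. Fix such an $\ve$. Then $0\le\phi\le\lambda$, and for some $\ve_0\in(0,1)$,
\begin{equation}\label{phi}
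L\phi\le0\ \text{ in }B^{\ve_0},\qquad\min\{\tau,1\}\le\Phi(\tau):=\int_{B^\tau}\phi\le\min\{\lambda\tau,1\}.
\end{equation}
For rearranged $v$ define
\[
\widetilde M_v(s)=\int v(x)\phi(s^{-1/N}x)\,dx=s\int_0^\infty\Phi(\mu_v(j)/s)\,dj,\qquad\widetilde M_v(0)=0,
\]
and $\tilde d(u,v)=\sup_{s\ge0}(M_u(s)-\widetilde M_v(s))$. By \eqref{phi},
\begin{equation}\label{sandwich}
M_v(s)\le\widetilde M_v(s)\le\lambda M_v(s/\lambda).
\end{equation}

\begin{theorem}\label{ell3}
Let $A$ be convex, with $A(2k)\le C_AA(k)$ for all $k$. There is $\theta=\theta(N,\sigma,C_A,\lambda)>0$ such that
\[
\tilde d(J_h\rho,J_{\theta h}\tilde\rho)\le\tilde d(\rho,\tilde\rho)
\]
for all $h>0$ and all nonnegative $\rho,\tilde\rho\in L^1$ with $\tilde\rho$ rearranged.
\end{theorem}

\begin{proof}
We may take the data in $X$. Let $u=J_h\rho$ and $v=J_{\theta h}\tilde\rho$, and suppose that $\delta:=\tilde d(u,v)>\tilde d(\rho,\tilde\rho)$. By convexity $A(u),A(v)\in L^1$, so testing \eqref{E} with expanding cutoffs shows that mass is conserved. Hence $M_u-\widetilde M_v$ and $M_\rho-\widetilde M_{\tilde\rho}$ have the same limit $\|\rho\|_1-\phi(0)\|\tilde\rho\|_1$ at infinity. It follows that $\delta$ is attained at some $s_0>0$. After rescaling $x$, which only changes $h$, we may assume $s_0=1$.

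Lemma \ref{fluxlemma} and the equation for $v$ give
\[
\delta\le\tilde d(\rho,\tilde\rho)+h\Big(\theta\int A(v)L\phi-F_u(1)\Big).
\]
It is therefore enough to prove
\begin{equation}\label{claim}
\int A(v)L\phi\le CF_u(1)
\end{equation}
with $C=C(N,\sigma,C_A,\lambda)$, and to choose $\theta=1/C$.

Put $\ell=M_u(1)$. We have $|x-y|\le2|y|$ for $x\in B^1$ and $y\notin B^1$. With Jensen's inequality on $B^1$, this gives
\begin{equation}\label{low}
F_u(1)\ge c\int_1^\infty\big(A(\ell)-A(u^*(s))\big)s^{-1-\gamma}\,ds ,
\end{equation}
and the integrand is nonnegative.

The function $\Gamma(\tau)=\int_{B^\tau}L\phi$ is nonpositive for $\tau\le\ve_0$. Since $\int L\phi=0$ and $L\phi=O(|x|^{-N-\sigma})$, it is at most $C\max\{1,\tau\}^{-\gamma}$. Also, $\ve_0<\mu_v(j)\le s$ holds exactly when $v^*(s)\le j<v^*(\ve_0)$. Therefore
\begin{equation}\label{up}
\int A(v)L\phi=\int_0^\infty\Gamma(\mu_v)\,dA\le C\int_1^\infty\big(A(v^*(\ve_0))-A(v^*(s))\big)s^{-1-\gamma}\,ds .
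\end{equation}

Let $s\ge1$ and $s'=2\lambda s$. We have $\ell=\widetilde M_v(1)+\delta$ and $s'u^*(s')\le M_u(s')\le\widetilde M_v(s')+\delta$. Hence
\[
\ell-u^*(s')\ge\int_0^\infty\big(\Phi(\mu_v)-\Phi(\mu_v/s')\big)\,dj\ge\frac{\ve_0}2\big(v^*(\ve_0)-v^*(s)\big).
\]
Indeed, the integrand is nonnegative, and by \eqref{phi} it is at least $\frac12\min\{\mu_v,1\}$ where $\mu_v\le s$.

Moreover, $v^*(\ve_0)\le M_v(1)/\ve_0\le\ell/\ve_0$. The Lipschitz constant of $A$ on $[0,\ell/\ve_0]$ is at most $\ve_0A(2\ell/\ve_0)/\ell\le CA(\ell)/\ell$. On the other hand, the chord of $A$ over $[j,\ell]$ has slope at least $A(\ell)/\ell$ for $0\le j<\ell$. Thus
\[
A(v^*(\ve_0))-A(v^*(s))\le C\big(A(\ell)-A(u^*(2\lambda s))\big).
\]
Together with \eqref{low} and \eqref{up}, this proves \eqref{claim}.
\end{proof}

\section{Symmetrization for the parabolic problem}\label{s5}

We work with mild solutions. By \eqref{contr} and the Crandall--Liggett theory (\cite{CL}, see also \cite[Section 5.1]{VV1}), the mild solutions of \eqref{P} and \eqref{Ps} are the limits as $h\to0$ of the schemes
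\begin{equation}\label{scheme}
u_n=J_h(u_{n-1}+hf_n),\qquad v_n=J_{\theta h}(v_{n-1}+h\tilde f_n).
\end{equation}
Here $f_n,\tilde f_n$ are the averages of $f,\tilde f$ over $((n-1)h,nh)$. The convergence takes place in $L^1(\ren)$, locally uniformly in time. When $f=0$ we write $u(t)=S_tu_0$. When $\tilde f=0$ we then have $v(t)=S_{\theta t}v_0$.

We call the data \emph{ordered} if $u_0,v_0\in L^1(\ren)$ and $f,\tilde f\in L^1(\ren\times(0,\infty))$ are nonnegative, $v_0$ and $\tilde f(t)$ are rearranged, $u_0\prec v_0$, and $f(t)\prec\tilde f(t)$ for a.e.\ $t$. The basic example is $v_0=u_0^\#$, $\tilde f=f^\#$.

\begin{theorem}\label{main}
Let $N\ge1$, $0<\sigma<2$ and $\theta>0$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $\theta\le\Theta(A)$.
\item[\rm(b)] For all ordered data, the solutions of \eqref{P} and \eqref{Ps} satisfy $u(t)\prec v(t)$ for all $t>0$.
\item[\rm(c)] $S_tu_0\prec S_{\theta t}u_0^\#$ for all $t>0$ and all compactly supported $u_0\in X$.
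\end{itemize}
In particular, comparison holds with $\theta=1$ if and only if $A$ is linear. It holds with some $\theta>0$ if and only if $A$ is locally absolutely continuous and $A'\in\mathsf A_1$.
\end{theorem}

\begin{proof}
Assume (a). By subadditivity, $f_n\prec\tilde f_n$. If $v_{n-1}$ is rearranged and $u_{n-1}\prec v_{n-1}$, then $u_{n-1}+hf_n\prec v_{n-1}+h\tilde f_n$. By Lemma \ref{fluxlemma} and Theorem \ref{ell1}, $v_n$ is rearranged and $u_n\prec v_n$. Induction and the limit $h\to0$ give (b). Clearly (b) implies (c). We prove that (c) implies (a) in Section \ref{s6}. The last assertions then follow from Theorem \ref{values}.
\end{proof}

Now let $A(u)=u^m$ with $m>m_c$. We use the following results of \cite[Theorem 1.1 and Section 10]{V14}. There is a unique solution $U_M$ with initial datum $M\delta_0$, the Barenblatt solution. It is rearranged, and invariant under the scaling
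\[
u(x,t)\mapsto\kappa^Nu(\kappa x,\kappa^{N(m-1)+\sigma}t).
\]
If $\zeta\ge0$ has integral $M$, then $\|S_t\zeta-U_M(t)\|_1\to0$ as $t\to\infty$.

\begin{theorem}\label{baren}
Let $A(u)=u^m$ with $m_c<m<1$. If $v_0\in\mathcal C$ and $u_0\prec v_0$, then $S_tu_0\prec S_tv_0$. Moreover, for every $u_0\ge0$ with integral $M$,
\[
S_tu_0\prec U_M(t)\qquad\text{for all }t>0 .
\]
In particular, $\|S_tu_0\|_p\le\|U_M(t)\|_p$ for $1\le p\le\infty$, and these bounds are optimal.
\end{theorem}

\begin{proof}
Iterating Theorem \ref{ell2} gives $d(S_tu_0,S_tv_0)\le d(u_0,v_0)$ for $v_0\in\mathcal C$. Let $\zeta$ be the multiple of $(1+|x|)^{-\sigma/(1-m)}$ with integral $M$, and put $\zeta_\kappa=\kappa^N\zeta(\kappa\,\cdot)\in\mathcal C$. As $\kappa\to\infty$, we have $M_{\zeta_\kappa}(s)\to M$ for each $s>0$, so $d(u_0,\zeta_\kappa)\to0$. With $t'=\kappa^{N(m-1)+\sigma}t$, we also have
\[
\|S_t\zeta_\kappa-U_M(t)\|_1=\|S_{t'}\zeta-U_M(t')\|_1\to0 .
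\]
Hence $d(S_tu_0,U_M(t))=0$. The data $\zeta_\kappa$ also show that the bounds are optimal.
\end{proof}

\begin{theorem}\label{convex}
Let $A$ be convex with $A(2k)\le C_AA(k)$, for instance $A(u)=u^m$ with $m>1$. For every $\lambda>1$ there is $\theta=\theta(N,\sigma,C_A,\lambda)>0$ such that, for all ordered data and all $t>0$, the solutions of \eqref{P} and \eqref{Ps} satisfy
\[
u(\cdot,t)\prec v(\lambda^{-1/N}\cdot,\,t).
\]
Equivalently, $\int\Psi(u(t))\le\lambda\int\Psi(v(t))$ for all convex $\Psi\ge0$ with $\Psi(0)=0$. In particular,
\[
\|u(t)\|_p\le\lambda^{1/p}\|v(t)\|_p,\qquad\|u(t)\|_\infty\le\|v(t)\|_\infty .
\]
For $A(u)=u^m$ with $m>1$, the statement with $\lambda=1$ is false for every $\theta>0$.
\end{theorem}

\begin{proof}
By \eqref{sandwich}, $M_{u_0}\le\widetilde M_{v_0}$ and $M_{f_n}\le\widetilde M_{\tilde f_n}$. The map $u\mapsto M_u$ is subadditive and $v\mapsto\widetilde M_v$ is additive. So Theorem \ref{ell3} gives $M_{u_n}\le\widetilde M_{v_n}$ along \eqref{scheme}. Letting $h\to0$ and using \eqref{sandwich} again, we obtain $M_{u(t)}(s)\le\lambda M_{v(t)}(s/\lambda)$, which is the claim. The last assertion follows from Theorems \ref{main} and \ref{values}(iv).
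\end{proof}

\section{Negative results about concentration comparison}\label{s6}

\subsection{Oscillating initial data}

The next lemma is the familiar contractivity in a negative Sobolev norm. We use the resolvent argument of Brezis and Crandall \cite{BrC}, which was adapted to nonlocal operators in \cite{TEJ}.

\begin{lemma}\label{weak}
Let $a_n,a\in X$ be uniformly bounded, supported in a fixed ball, and of equal mass. If $a_n\to a$ weakly-$*$ in $L^\infty$, then $S_ta_n\to S_ta$ in $\mathcal D'(\ren)$ for every $t>0$.
\end{lemma}

\begin{proof}
Put $\|z\|_*=\|L^{-1/2}z\|_2\in[0,\infty]$, defined by the Fourier transform, and $G_\ve=(\ve+L)^{-1}$. For $\rho,\hat\rho\in X$ let $z=J_h\rho-J_h\hat\rho$ and $W=A(J_h\rho)-A(J_h\hat\rho)$. The Laplace transform of \eqref{semi} gives $G_\ve LW=W-\ve G_\ve W$. Hence
\[
G_\ve z+hW=G_\ve(\rho-\hat\rho)+h\ve G_\ve W .
\]
We can write $W$ as a function in $L^1\cap L^\infty$ plus a function of arbitrarily small supremum. So $\|P_rW\|_\infty\to0$ as $r\to\infty$, and therefore $\|\ve G_\ve W\|_\infty\to0$ as $\ve\to0$. Multiplying by $z$ and using $zW\ge0$, we get
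\[
\int zG_\ve z\le\|\rho-\hat\rho\|_*\Big(\int zG_\ve z\Big)^{1/2}+o(1).
\]
Thus $\|z\|_*\le\|\rho-\hat\rho\|_*$. By iteration and Fatou's lemma, $\|S_ta_n-S_ta\|_*\le\|a_n-a\|_*$.

The Fourier transforms of $a_n-a$ tend to zero pointwise. They are bounded by $C|\xi|$, and they are bounded in $L^2$. Hence $\|a_n-a\|_*\to0$.
\end{proof}

For $a\in X$ and $\phi\in C_c^\infty$, passing to the limit in \eqref{scheme} gives $\int\phi S_ta=\int\phi a-\int_0^t\!\int A(S_ra)L\phi\,dx\,dr$. Since $S_ra\to a$ boundedly and in $L^1$, it follows that
\begin{equation}\label{taylor}
\int\phi\,S_ta=\int\phi\,a-t\int A(a)L\phi+o(t)\qquad\text{as }t\to0 .
\end{equation}

\subsection{Optimality of the delay}

\begin{proof}[Proof that {\rm(c)} implies {\rm(a)} in Theorem \ref{main}]
Let $I=[k_1,k_2]$ and $\nu$ be as in Definition \ref{defT}. Put $\bar\nu=\av\nu_I$, and take $R>2+\max\nu$. Define rearranged step functions $a,b$ by
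\[
\mu_a=\mu_b=R\ \text{ on }[0,k_1),\qquad\mu_a=\nu,\ \ \mu_b=\bar\nu\ \text{ on }[k_1,k_2),\qquad\mu_a=\mu_b=0\ \text{ on }[k_2,\infty).
\]
On $B^R$ the function $(a-k_1)/(k_2-k_1)$ has values in $[0,1]$ and integral $\bar\nu$. It is therefore a weak-$*$ limit of characteristic functions of sets $E_n\subset B^R$ with $|E_n|=\bar\nu$. One can take finite unions of thin annuli. The functions
\[
a_n=k_1\chi_{B^R}+(k_2-k_1)\chi_{E_n}
\]
converge weakly-$*$ to $a$, and $a_n^\#=b$.

Let $\phi\in C_c^\infty(B^{1+\delta})$ be rearranged and equal to $1$ on $B^{1-\delta}$. By (c) and the Hardy--Littlewood inequality, $\int\phi S_ta_n\le\int\phi S_{\theta t}b$. Lemma \ref{weak} then gives
\begin{equation}\label{lim}
\int\phi\,S_ta\le\int\phi\,S_{\theta t}b\qquad\text{for all }t>0 .
\end{equation}
For small $\delta$, the values of $\nu$ and $\bar\nu$ all lie on the same side of $[1-\delta,1+\delta]$. For $s$ in this interval, $\int_I\min\{s,\nu\}=\int_I\min\{s,\bar\nu\}$, that is, $M_a(s)=M_b(s)$. So \eqref{lim} is an equality at $t=0$, and \eqref{taylor} yields
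\[
\int A(a)L\phi\ge\theta\int A(b)L\phi .
\]
The layer cake formula for $\phi$ gives $\int A(a)L\phi=\int F_a(s)\,d(-\phi^*)(s)$, and likewise for $b$. Both fluxes are finite and continuous near $s=1$. Letting $\delta\to0$, we get $F_a(1)\ge\theta F_b(1)$. By \eqref{flux}, this reads
\[
\int_Ig(\nu)\,dA+g(R)A(k_1)\ge\theta\big(g(\bar\nu)A[I]+g(R)A(k_1)\big).
\]
Letting $R\to\infty$ and taking the infimum over $I$ and $\nu$ gives $\theta\le\Theta(A)$.
\end{proof}

\subsection{Failure of the comparison of maxima}

For fast diffusion, even the weakest usual consequence of symmetrization requires a delay. When $N\le2$, it requires the same delay as the full comparison.

\begin{theorem}\label{sup}
Let $A(u)=u^m$ with $0<m<1$, and let $\theta>\theta_m(\gamma)$; in particular we may take $\theta=1$. There are a bounded set $E$ and a time $t>0$ such that
\[
\|S_t\chi_E\|_\infty>\|S_{\theta t}\chi_E^\#\|_\infty .
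\]
\end{theorem}

\begin{proof}
Suppose not. Repeat the preceding construction with $I=[0,1]$ and any positive nonincreasing step function $\nu$. Now $a_n=\chi_{E_n}$ and $b=\chi_{B^{\bar\nu}}$. By Lemma \ref{weak}, $\|S_ta\|_\infty\le\|S_{\theta t}b\|_\infty$ for all $t>0$.

Since $a=1$ near the origin, we may apply \eqref{taylor} with $\phi\ge0$ of unit mass supported there. Letting the support shrink to $0$, we get
\[
\limsup_{t\to0}\frac{1-\|S_ta\|_\infty}t\le LA(a)(0)=c_0\int_0^1\nu^{-\gamma}\,dA .
\]
Next let $v_n=J_h^nb$. Divide the identity $M_{v_n}(s)+hF_{v_n}(s)=M_{v_{n-1}}(s)$ by $s$, and let $s\to0$. By \eqref{flux}, Lemma \ref{kernel}(b) and Fatou's lemma,
\[
\|v_n\|_\infty+hc_0\int_{\{\mu_{v_n}>0\}}\mu_{v_n}^{-\gamma}\,dA\le\|v_{n-1}\|_\infty .
\]
For $\eta\le j\le1-\eta$ we have $|\mu_{v_n}(j)-\bar\nu|\le\|v_n-b\|_1/\eta$. The right-hand side is uniformly small when $nh$ is small. We sum in $n$, and then let $h\to0$, $t\to0$ and $\eta\to0$, in this order. The result is
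\[
\liminf_{t\to0}\frac{1-\|S_tb\|_\infty}t\ge c_0\bar\nu^{-\gamma}.
\]
Hence $\int_0^1\nu^{-\gamma}dA\ge\theta\bar\nu^{-\gamma}$. Letting $\nu$ tend to $k^{(m-1)/(1+\gamma)}$ gives $\theta\le\theta_m(\gamma)$, a contradiction.
\end{proof}

\section{Comments, extensions and open problems}\label{s7}

\noindent-- The gap in \cite{VV1} is in the elliptic step for convex $B=A^{-1}$ (we use the numbering of the arXiv version). The proof of Theorem 3.4 there locates a positive maximum of a function on an unbounded region. It does not exclude that the supremum is approached only at infinity. The radial version, Theorem 3.8, would give $A(J_h\rho_1)\prec A(J_h\rho_2)$ for rearranged $\rho_1\prec\rho_2$. Letting $h\to0$, we would get $A(\rho_1)\prec A(\rho_2)$. This is false for $A(u)=\sqrt u$, $\rho_1=\frac12\chi_{B^2}$, $\rho_2=\chi_{B^1}$. The linear results of \cite{VV1} and its counterexamples are not affected.

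\smallskip
\noindent-- For $A(u)=u^m$ with $m<1$, Theorems \ref{main} and \ref{values} give $S_tu_0\prec S_{mt}u_0^\#$ in every dimension. This can replace the statement of \cite{VV1} in arguments where constants do not matter. Theorem \ref{baren} recovers the optimal constants of \cite{VV2} for $u^m$ with integrable data. We have not reproved its optimal constants for data in Marcinkiewicz spaces or for extinction times.

\smallskip
\noindent Some questions remain open.

\smallskip
\noindent-- For $N\ge3$ the optimal delay is given exactly by Definition \ref{defT}, but we have no closed formula for $\Theta(u^m)$. We only know that it lies between $\theta_m(\sigma/2)$ and $\theta_m(\sigma/N)$.

\smallskip
\noindent-- We do not know the best dependence of $\theta$ on $\lambda$ in Theorem \ref{convex}, nor the largest class of nonlinearities for which that theorem holds.

\smallskip
\noindent-- We have not treated problems posed in bounded domains.

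\end{document}
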